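\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CW}{{\cal W}}
\newcommand{\fa}{{\sf a}}
\newcommand{\fb}{{\sf b}}
\newcommand{\ee}{{\bf e}}

\begin{document}
\title{Completeness and norms of the Bethe vectors\\ of the periodic Inozemtsev spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvectors of the periodic $su(2)$ Inozemtsev spin chain and their scalar products, for any length, any interaction range and any number of magnons. We prove that the Bethe vectors, including their confluent versions, provide an orthogonal basis of the highest weight states. For every Bethe vector whose magnons have distinct Bloch multipliers, we express the norm as a determinant of Gaudin type. The results are exact and contain all the wrapping corrections. Away from the Heisenberg and Haldane-Shastry limits, completeness was known up to two magnons, and determinant formulas were available only below the wrapping order or for a chain with a defect.
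\end{abstract}

{\bf Introduction:} The Inozemtsev spin chain \cite{Ino90} interpolates between the Heisenberg and Haldane-Shastry models, and it describes the $su(2)$ sector of the planar ${\cal N}=4$ gauge theory up to three loops \cite{SS}. Correlation functions require a basis of its eigenvectors together with their scalar products. Serban \cite{S1} proposed to obtain them from a monodromy matrix built with Dunkl operators. At finite length this construction solves a chain with a defect, which removes the wrapping interactions \cite{S2}. Periodic long-range chains were treated perturbatively in \cite{GV,JKLS}, with scalar products valid below the wrapping order. Lax operators for general long-range deformations were recently derived at first order \cite{SdL}. Exact results exist at the two ends of the interpolation: see \cite{Gaudin,MTV} for norms and completeness in the Heisenberg chain, and \cite{JLM} for norms and overlaps in the Haldane-Shastry chain.

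For the periodic elliptic chain itself, Inozemtsev \cite{Ino95} constructed eigenvectors from the Bloch functions of the elliptic Calogero-Moser model, which are known from \cite{FV}. Klabbers and Lamers \cite{KL} refined this solution and Inozemtsev's completeness proof for two magnons, and pointed out that general completeness was open. Commuting charges were found by Chalykh \cite{Ch}. We know of no earlier completeness proof or norm formula for an arbitrary number of magnons. Here we give both. The method is to represent a spin state as the residue of a function of two sets of variables, one for the Calogero-Moser model and one for the Lam\'e equation.

\medskip
{\bf The Inozemtsev spin chain:} Let $\kappa>0$ and $\omega=i\pi/\kappa$. We write $\wp,\zeta,\sigma$ for the Weierstrass functions of $\Lambda=L\mathbb Z+\omega\mathbb Z$, and $\wp_1,\zeta_1,\sigma_1$ for those of $\Lambda_1=\mathbb Z+\omega\mathbb Z$. For $\gamma\in\Lambda$ we put $\eta(\gamma)=\zeta(x+\gamma)-\zeta(x)$. The Hamiltonian is
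\begin{equation}
H=\sum_{j\neq k}^L\wp(j-k)\,(1-P_{jk})\;.
\end{equation}
By $su(2)$ symmetry it suffices to consider the space $V$ of highest weight states with $M$ magnons, $1\le M\le L/2$. Its dimension is $d=\binom LM-\binom L{M-1}$. Its elements are the symmetric functions $\Psi(n_1,\ldots,n_M)$ on $(\mathbb Z/L)^M$ which vanish when two arguments coincide and whose sum over one argument is zero. We set $(\Psi',\Psi)=\sum_{n_1<\ldots<n_M}\Psi'(n)\Psi(n)$, so that $\|\Psi\|^2=(\bar\Psi,\Psi)$. We also use
\[
C_0=\sum_{a=1}^{L-1}\wp(a)\;,\qquad \Delta(x)=\prod_{i<j}(x_i-x_j)\;,\qquad N=M(M-1)/2\;.
\]

The first ingredient is the set of commuting Calogero-Moser operators \cite{OS} in the variables $x_1,\ldots,x_M$,
\begin{equation}
\label{Ik}
I_k=\sum\ \prod_{\{i,j\}}2\wp(x_i-x_j)\prod_{l\in S}\partial_{x_l}\;,\qquad k=1,\ldots,M\;.
\end{equation}
The sum runs over all choices of some pairs $\{i,j\}$ and a set $S$, mutually disjoint and containing $k$ indices in total. In particular $I_1^2-2I_2=\sum_j\partial_{x_j}^2-4\sum_{i<j}\wp(x_i-x_j)$. We call the hyperplanes $r\equiv x_i-x_j-\gamma=0$, $\gamma\in\Lambda$, the diagonals. Expansions in $r$ are taken at fixed $x_i+x_j$ and fixed remaining variables. A meromorphic function on $\mathbb C^M$ is {\it admissible} if its only singularities are simple poles on the diagonals, and its expansions there have no $r^0$ term. This is the quasi-invariance condition of \cite{CV}. The $I_k$ preserve it: near a diagonal they are combinations of $\partial_r^2-2/r^2$, $r\partial_r$ and $1$, whose coefficients are operators in the other variables, regular and even in $r$.

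By \cite[Sec.~3]{CEO}, for every $E\in\mathbb C^M$ the solutions of
\begin{equation}
\label{CM}
I_k\chi=E_k\chi\;,\qquad k=1,\ldots,M\;,
\end{equation}
are meromorphic and form a space of dimension $M!$. The second order equation forces them to be admissible. With $\ee_j$ the unit vectors, a Bloch solution is one which obeys
\begin{equation}
\label{Bloch}
\chi(x+\omega\ee_j)=e^{\omega\lambda_j}\chi(x)\;,\qquad \chi(x+L\ee_j)=e^{L\lambda_j+i\phi_j}\chi(x)\;.
\end{equation}

The second ingredient is Hermite's function
\begin{equation}
\psi_p(y)=\frac{\sigma_1(y+\hat p)}{\sigma_1(y)\sigma_1(\hat p)}\,e^{-\zeta_1(\hat p)y}\;,\qquad \hat p=\frac{\omega p}{2\pi}\notin\Lambda_1\;.
\end{equation}
It depends only on $\hat p$ modulo $\Lambda_1$, and we identify momenta accordingly. It satisfies
\begin{equation}
\psi_p(y+\omega)=e^{-\omega\lambda(p)}\psi_p(y)\;,\qquad \psi_p(y+1)=e^{ip-\lambda(p)}\psi_p(y)\;,
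\end{equation}
where $\lambda(p)=\zeta_1(\hat p)-\frac p\pi\zeta_1(\frac\omega2)=-2i\kappa\,u(p)$ and $u(p)$ is the rapidity used in \cite{S1}. It is an eigenfunction of the commuting operators
\[
\CL=\partial^2-2\wp_1\;,\qquad \CK=\partial^3-3\wp_1\partial-\tfrac32\wp_1'\;,
\]
with eigenvalues $\wp_1(\hat p)$ and $\frac12\wp_1'(\hat p)$. Let $\CW$ be the span of all the $\psi_p$ and their derivatives in $p$. It contains the kernel of every nonzero polynomial in $\CL$. Its elements have at most simple poles, located on $\Lambda_1$, with vanishing constant terms.

\medskip
{\bf Bethe vectors and main results:} Let $\CB$ be the space of finite sums $\Theta(x,y)$ of products $\chi(x)\prod_{j=1}^M\psi_j(y_j)$, with $\chi$ admissible and $\psi_j\in\CW$, such that $\Theta$ is invariant under permutations and $\Lambda^M$ translations acting on $x$ and $y$ together. We associate with $\Theta$ the wave function
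\begin{equation}
\label{res}
\Psi(n)=\Res_{y_1=n_1}\ldots\Res_{y_M=n_M}\Theta(y,y)\;.
\end{equation}
The basic example is $\Theta=\sum_{w\in S_M}\chi(x_w)\prod_j\psi_{p_j}(y_{w(j)})$, where $x_w=(x_{w(1)},\ldots,x_{w(M)})$ and $\chi$ is a Bloch solution. It belongs to $\CB$ when the Bethe equations
\begin{equation}
\label{BAE}
\lambda_j=\lambda(p_j)\;,\qquad e^{i(Lp_j+\phi_j)}=1
\end{equation}
hold, and it gives Inozemtsev's vector
\begin{equation}
\label{BV}
\Psi(n)=\sum_{w\in S_M}\chi(n_w)\prod_je^{(ip_j-\lambda_j)n_{w(j)}}\;.
\end{equation}
Derivatives in $p$ are allowed in $\CB$ in order to include confluent vectors, in which some momenta coincide. We shall prove three statements, for all $L$, $\kappa$ and $M\le L/2$.

\smallskip\noindent
(A) {\it The map (\ref{res}) is an isomorphism from $\CB$ onto $V$.}

\smallskip\noindent
(B) {\it The $I_k$, acting on $x$, and the permutation invariant polynomials in $\CL_j,\CK_j$, acting on $y$, generate a commutative algebra $\CA$ of operators on $V$. It contains $H$ and is closed under Hermitian conjugation. Thus $V$ has an orthogonal basis of joint eigenvectors. Each has eigenvalues $E_k$, a self-conjugate multiset of momenta $\{p_j\}$, and energy
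\begin{equation}
\label{energy}
2MC_0+E_1^2-2E_2-\sum_j\wp_1(\hat p_j)\;.
\end{equation}
If its momenta are distinct, it is of the form (\ref{BAE}), (\ref{BV}).}

\smallskip
We call (\ref{BV}) {\it regular} if the $M$ pairs of multipliers in (\ref{Bloch}) are distinct. The $\chi(x_w)$ then have different multipliers and form a basis of solutions of (\ref{CM}). Consequently the joint eigenspace of $\CA$ is one-dimensional, and $\chi,\lambda_j,\phi_j$ extend holomorphically to nearby values of $E$. The normalization of $\chi$ enters the norm through two numbers,
\begin{equation}
c_-=\lim_{x\to0}\Delta(x)\chi(x)\;,\qquad c_+=\lim_{x\to0}\Delta(x)^{-2}\sum_w\chi(x_w)\;.
\end{equation}
The second limit exists because a symmetric admissible function vanishes to second order at $x_i=x_j$.

\smallskip\noindent
(C) {\it The phase of a regular Bethe vector can be chosen so that $\bar\Psi(n)=\Psi(-n)$, and then
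\begin{equation}
\label{norm}
\|\Psi\|^2=(-1)^Nc_+c_-\prod_{j=1}^M\frac{(2j-1)!}{j!}\ \det\CG\;,\qquad
\CG_{jk}=L\frac{\partial\lambda_j}{\partial E_k}+\lambda'(p_j)\frac{\partial\phi_j}{\partial E_k}\;.
\end{equation}
If $\det(\partial\lambda/\partial E)\ne0$, the $\phi_j$ are functions of the momenta through $\lambda_k=\lambda(p_k)$, and
\begin{equation}
\label{gaudin}
\|\Psi\|^2=\big\langle\chi(-x)\chi(x)\big\rangle\ \det_{jk}\frac{\partial(Lp_j+\phi_j)}{\partial p_k}\;.
\end{equation}}%
Here $\langle\cdot\rangle$ is the average over one period $\omega$ in each $x_j$, at fixed distinct values of ${\rm Re}\,x_j$.

\medskip
{\bf Eigenvectors as residues:} We first check that $\Psi\in V$. The function $\Theta(y,y)$ is symmetric and elliptic, so it cannot have simple poles on the diagonals. Hence $\Psi$ is well defined and symmetric, and its sum over one argument vanishes by the residue theorem. Near $x_1=x_2=y_1=y_2=a\in\mathbb Z$, the function $(x_1-x_2)(y_1-a)(y_2-a)\Theta$ is regular and odd under $1\leftrightarrow2$. Its expansion starts with $A(x_1-x_2)+B(y_1-y_2)$. Admissibility gives $A=0$, and the condition on the constant term at $y_1=a$ gives $B=0$. Therefore $\Psi(a,a,\ldots)=0$.

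On distinct sites the Hamiltonian acts as
\[
H\Psi(n)=\Big(2MC_0-4\sum_{i<j}\wp(n_i-n_j)\Big)\Psi(n)-2\sum_j\sum_{a\ne n_j}\wp(a-n_j)\,\Psi(n)\big|_{n_j\to a}\;.
\]
Following Inozemtsev, we evaluate the sum over $a$ by residues. Take the residues in all the variables but the $j$th, and expand the result as $R(x_j)/(y_j-n_j)+S(x_j)(y_j-n_j)+\ldots$. Set $x_j=y_j$, multiply by $\wp(y_j-n_j)$ and apply the residue theorem. The sum over $a$ equals $-\frac12R''(n_j)-S(n_j)$. Since $\CL_j\Theta$ has residue $-2S$, the Hamiltonian is represented on $\CB$ by
\begin{equation}
\label{HonB}
H=2MC_0+I_1^2-2I_2-\sum_j\CL_j\;.
\end{equation}

\medskip
{\bf Completeness:} To reconstruct $\Theta$ from $\Psi$ we enlarge the problem in two ways. First, we allow formal series
\[
\Theta=\sum_{m\ge0}\Theta_m(y;z)\;,\qquad z=x-y\;,
\]
with $\Theta_m$ elliptic in $y$ and a homogeneous polynomial of degree $m$ in $z$. We keep the permutation symmetry and the admissibility in $x$. Second, we introduce inhomogeneities. The simple poles in $y_j$ are moved to distinct points $\xi_1,\ldots,\xi_L$ of $\mathbb C/\Lambda$, and we require the constant term at $y_j=\xi_a$, at fixed $x$, to be $v_a$ times the residue. These are Krichever's conditions for the classical Calogero-Moser model \cite{Kr}. The spin chain corresponds to $\xi_a=a$, $v_a=0$. By the argument above, the $M$-fold residues of $\Theta_0$ still define a vector $\Psi\in V$.

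{\it The recursion.} Let $R^j_{a,m}$ and $C^j_{a,m}$ be the residue and the constant term of $\Theta_m$ at $y_j=\xi_a$, at fixed $z$. The condition at this pole reads
\begin{equation}
\label{site}
\partial_{z_j}R^j_{a,m+1}=C^j_{a,m}-v_aR^j_{a,m}\;.
\end{equation}
Near a diagonal put $r=y_j-y_i$, $\rho=z_j-z_i$ and $D=\partial_{z_j}-\partial_{z_i}$. Admissibility means that the coefficients $q_m=r\Theta_m+\rho\Theta_{m-1}$ of $q=(r+\rho)\Theta$ are regular at $r=0$, and that $Dq=0$ at $r=-\rho$. Order by order,
\begin{equation}
\label{diag}
\sum_{l=0}^m\frac{(-\rho)^l}{l!}\,\partial_r^lDq_{m-l}\Big|_{r=0}=0\;.
\end{equation}
The polynomial $q_m|_{r=0}$ is antisymmetric in $z_i,z_j$, and $D$ maps antisymmetric polynomials bijectively to symmetric ones. So (\ref{diag}) determines the polar part of $\Theta_m$ on the diagonals from the lower terms. If the lower terms vanish, then $\Theta_m$ is regular there, and $\Theta_{m+1}$ has a simple pole whose residue $R_{ji}$ is antisymmetric in $z_i,z_j$ and obeys
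\begin{equation}
\label{Rji}
(\partial_{z_j}-\partial_{z_i})R_{ji}=-2\,\Theta_m\big|_{y_j=y_i}\;.
\end{equation}
Finally, ellipticity implies
\begin{equation}
\label{sumrule}
\partial_{z_j}\sum_{\rm poles}\Res_{y_j}\Theta_{m+1}=0\;.
\end{equation}
By (\ref{site}) and (\ref{diag}), this is a linear equation on $\Theta_0,\ldots,\Theta_m$ only.

We thus have a linear system $\Sigma_m$ for the symmetric function $\Theta_m$, with sources linear in $\Psi,\Theta_0,\ldots,\Theta_{m-1}$. It prescribes the polar parts on the diagonals and the derivatives $\partial_{z_j}R^j_{a,m}$, imposes (\ref{sumrule}), and for $m=0$ prescribes the $M$-fold residues.

{\it Uniqueness.} We claim that $\Sigma_m$ without sources has only the zero solution, for all $\xi,v$. A solution has only simple poles at $y_j=\xi_a$, with residues independent of $z_j$. It is therefore a combination of products of the $\zeta(y_j-\xi_a)$, with at most one factor for each $j$. Its $M$-fold residues vanish, since they do not depend on $z$ and are prescribed when $m=0$.

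Suppose $\Theta_m\neq0$, and let $l<M$ be the largest number of variables in which it has a nonzero multiple residue. Take such a residue in the last $l$ variables and put $K=M-l$. The result is a symmetric polynomial $f(z_1,\ldots,z_K)\ne0$, independent of $y$ by maximality of $l$. Now take the same $l$ residues in (\ref{sumrule}) for some $j\le K$. There are three kinds of terms.
\begin{itemize}
\item Each of the $L$ poles $y_j=\xi_a$ contributes $f$, by (\ref{site}).
\item For $i>K$, the right side of (\ref{Rji}) becomes $-2f-2f|_{z_j\to z_i}$. Hence $R_{ji}$ becomes $-2\int_{z_i}^{z_j}f\,dz_j$, and each of these $l$ poles contributes $-2f$.
\item For $i\le K$, equation (\ref{Rji}) gives $R_{ij}=-R_{ji}$ and $\partial_{z_j}R_{ji}+\partial_{z_i}R_{ij}=-2f$.
\end{itemize}
Summing over $j\le K$ we obtain
\begin{equation}
0=K(L-2l-K+1)f=K(L-2M+K+1)f\;,
\end{equation}
which is impossible for $2M\le L$. This proves the claim, and shows that $\Theta\mapsto\Psi$ is injective.

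{\it Existence at large $v$.} Put $v_a=-w_a/\hbar$ with $w$ generic and $\hbar>0$ small. We construct $d$ independent solutions by the WKB method. Let $E_k$ be the elementary symmetric functions of $\mu_1/\hbar,\ldots,\mu_M/\hbar$, with distinct $\mu_j$. Choose a homogeneous basis $h_\alpha$ of the polynomials over the symmetric polynomials. In terms of $Y_\alpha=h_\alpha(\hbar\partial)\chi$, the system (\ref{CM}) is a flat connection
\[
\hbar\,\partial_{x_j}Y=\big(A_j+\hbar^2B_j(x)+O(\hbar^3)\big)Y\;.
\]
The constant matrices $A_j$ commute, and their joint eigenvalues are the permutations of $\mu$. The $B_j$ are linear in the $\wp(x_i-x_k)$. Diagonalize the $A_j$ and label by $0$ the eigenline with eigenvalue $\mu$. By flatness $\sum_j(B_j)_{00}\,dx_j$ is closed, so it equals $d\sum_{i<k}b_{ik}\zeta(x_i-x_k)$ for some constants $b_{ik}$. Substituting $\chi\simeq\exp(\mu\cdot x/\hbar+\hbar\sum b_{ik}\zeta(x_i-x_k))$ in the second order equation gives $b_{ik}=-2/(\mu_i-\mu_k)$.

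To control the error, take a straight segment from a generic point $x$ to $x+\Gamma$, with $\Gamma\in\Lambda^M$ such that the $M!$ numbers ${\rm Re}(\mu_w\cdot\Gamma)$ are distinct. By contraction, the Riccati equations for the ratios $Y_\alpha/Y_0$ have a periodic solution of size $O(\hbar^2)$, holomorphic in $\mu$. The same holds for the other eigenlines, and the monodromy has simple spectrum. All the monodromies commute, so this solution is a Bloch function. We can choose $\Gamma$ such that $\Gamma+L\ee_j$ and $\Gamma+\omega\ee_j$ have the same property. Integrating the equation for $Y_0$ along these segments, we find that the multiplier for $x_j\to x_j+\gamma$ is $e^{\nu_j\gamma-t_j\eta(\gamma)}$, with
\begin{equation}
\label{WKB}
\nu_j=\frac{\mu_j}\hbar+O(\hbar^2)\;,\qquad t_j=\sum_{k\ne j}\frac{2\hbar}{\mu_j-\mu_k}+O(\hbar^2)\;.
\end{equation}
The function
\[
\psi_j(y)=e^{-\nu_jy}\Big[1+\sum_ac_a\Big(\frac{\sigma(y-\xi_a+t_j)}{\sigma(y-\xi_a)\sigma(t_j)}-\frac1{t_j}\Big)\Big]\;,
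\]
which is regular at $t_j=0$, has the inverse multipliers if $\sum_ac_a=t_j$. The conditions at the $L$ poles fix $c_a=\hbar/(\mu_j-w_a)+O(\hbar^2)$. We are left with $M$ equations, holomorphic in $\mu$,
\begin{equation}
\sum_{a=1}^L\frac1{\mu_j-w_a}-\sum_{k\ne j}\frac2{\mu_j-\mu_k}=O(\hbar)\;.
\end{equation}
At $\hbar=0$ these are the Bethe equations of the Gaudin model. For generic $w$ and $2M\le L$ they have exactly $d$ solutions up to permutations, all nondegenerate \cite{SV}. These solutions persist for small $\hbar$. The corresponding symmetrizations of $\chi(x)\prod_j\psi_j(y_j)$ are linearly independent, because all their terms have different multipliers in $x$. Hence $\Theta\mapsto\Psi$ is onto for a nonempty open set of parameters $(\xi,v)$.

{\it Continuation.} The parameter space is a connected complex manifold. The coefficients of $\Theta_m$ have simple poles at the $\xi_a$ and poles of order at most $m+1$ on the diagonals. They are sections of an ample line bundle on $(\mathbb C/\Lambda)^M$, so the unknowns of $\Sigma_m$ form a holomorphic vector bundle of finite rank over the parameter space. Fix $\Psi$, and assume that $\Theta_0,\ldots,\Theta_{m-1}$ have been continued holomorphically to all parameters. Near any point, by uniqueness, finitely many equations of $\Sigma_m$ determine a holomorphic $\Theta_m$ through Cramer's rule. The other equations hold throughout this neighbourhood as soon as they hold on an open part of it. By connectedness $\Theta_m$ continues everywhere, and all the defining conditions hold by analyticity. In particular, each $\Psi\in V$ comes from a unique formal solution at $\xi_a=a$, $v_a=0$.

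{\it Convergence.} At this point the symmetric polynomials in the $\CL_j$ act on the finite-dimensional space of formal solutions. Each $\CL_j$ is a root of $\prod_k(X-\CL_k)$, whose coefficients are symmetric. So there is a nonzero polynomial $Q$ with $Q(\CL_j)\Theta=0$ for all $j$. At generic $x$, the series $\Theta$ in $y-x$ solves these ordinary differential equations. It is therefore a finite sum $\sum_\alpha\chi_\alpha(x)\psi_\alpha(y)$, where the $\psi_\alpha$ are independent products of elements of $\CW$. Near any point, after clearing the poles in $y$, sufficiently long jets of the $\psi_\alpha$ are independent. The $\chi_\alpha$ are then holomorphic combinations of finitely many Taylor coefficients in $y-x$. They are thus meromorphic and, by independence of the $\psi_\alpha$, admissible. Hence $\Theta\in\CB$, and (A) is proved.

\medskip
{\bf Scalar products:} We now write $(\Psi',\Psi)$ as an integral over $(\mathbb C/\Lambda)^M$, in the manner of Riemann's bilinear relations. For $\Theta',\Theta\in\CB$, the product $\Theta'\Theta$ is a finite sum of terms $F(x)\prod_jG_j(y_j)$. Here $F$ has no $1/r$ term on any diagonal, and the $G_j$ have poles on $\Lambda_1$ without residues.

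To handle the double poles of $F$ we use a map which collapses nearby points. It is a truncated version of the minimization used in convex clustering \cite{cluster}. Let $U(t)$ be smooth and nondecreasing, equal to $t$ near $0$ and constant for $t\ge1$. Let $|\cdot|_\Lambda$ be the distance to $\Lambda$. For small $\epsilon$ and a small constant $c>0$, independent of $\epsilon$, the function of $y\in\mathbb C^M$
\begin{equation}
\label{prox}
\sum_j|y_j-x_j|^2+c\,\epsilon^2\sum_{i<j}U\big(|y_i-y_j|_\Lambda/\epsilon\big)
\end{equation}
is strictly convex, even if some pairs are omitted. Define $\Pi(x)$ as its minimizer, smoothed in each $x_j$ by convolution with a radial bump of radius $c\epsilon/8$. It has three properties.
\begin{enumerate}
\item It commutes with permutations, with $\Lambda^M$ and with common translations, and it moves each $x_j$ by less than $\epsilon/2$.
\item Groups of points more than $3\epsilon$ apart are mapped independently, and an isolated point is fixed. Within a group, changing $\epsilon$ amounts to a dilation.
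\item Where $|x_i-x_j|_\Lambda<c\epsilon/2$, it is invariant under complex translations along $\ee_i-\ee_j$.
\end{enumerate}
The first two follow from uniqueness of the minimizer. For the third, take $x$ on the diagonal $x_i-x_j=\gamma$ and omit the pair $(i,j)$ from (\ref{prox}). By symmetry the minimizer $y^0$ is on the same diagonal. Now restore this pair and shift $x$ by $\tau(\ee_i-\ee_j)$. Near $y^0$ this adds a constant plus $c\epsilon|r|-2{\rm Re}(\bar\tau r)$, with $r=y_i-y_j-\gamma$. The latter is nonnegative for $2|\tau|\le c\epsilon$, so $y^0$ remains the minimizer. Smoothing only narrows this region.

Write $dx=dx_1\wedge\ldots\wedge dx_M$. For a smooth $M$-form $\alpha$, property 3 shows that $dx\wedge\Pi^*\alpha$ vanishes near the diagonals. We can thus define
\begin{equation}
Z(F,\alpha)=\frac{(-1)^N}{(2\pi i)^M}\int_{(\mathbb C/\Lambda)^M}F\,dx\wedge\Pi^*\alpha\;,
\end{equation}
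also for finite sums of such integrands, provided the sum is periodic.

Stokes' theorem holds in the following form. Let $J$ be a meromorphic form with poles on the diagonals, whose components containing $dr$ have no $1/r$ term. Let $\beta$ be a smooth form such that $J\wedge\Pi^*\beta$ has degree $2M-1$. For any periodic sum of such terms,
\begin{equation}
\label{stokes}
\int d\,(J\wedge\Pi^*\beta)=0\;.
\end{equation}
Indeed, $\Pi^*\beta$ must supply at least $M-1$ antiholomorphic differentials. By property 3 this is impossible near the intersection of two diagonals. The boundary terms therefore come from tubes around single diagonals. There $\Pi^*\beta$ is pulled back from the diagonal, and the integral over the circle $|r|={\rm const}$ is zero.

Let $g_a$ be the local primitive of $G$ at $a\in\Lambda_1$ without constant term. Let $\varrho$ be a smooth cutoff equal to $1$ near $0$ and to $0$ beyond $1$. The form
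\[
\alpha[G]=G\,dy-d\sum_a\varrho(|y-a|/\epsilon)\,g_a(y)
\]
is smooth and closed. For a sum $\Phi$ of terms $F\prod_jG_j$, invariant under simultaneous $\Lambda^M$ translations, we denote by $Z(\Phi)$ the sum of the $Z(F,\bigwedge_j\alpha[G_j])$. We claim that
\begin{equation}
\label{bilinear}
M!\,(\Psi',\Psi)=\lim_{\epsilon\to0}Z(\Theta'\Theta)\;.
\end{equation}

To prove it, join the points $x_j$ into groups by links of length at most $3\epsilon$. If some $x_j$ is farther than $(3M+2)\epsilon$ from $\Lambda_1$, the forms $\alpha[G_k]$ of its whole group are of type $(1,0)$ at $\Pi(x)$. The vector $\sum_k\bar\partial_k$, summed over this group, is preserved by $\Pi$ and annihilates $\bigwedge\alpha[G_j]$, so the integrand vanishes. The integral therefore localizes at the points $n\in\{1,\ldots,L\}^M$. By rescaling, the part of $\Theta'\Theta$ of total degree $k$ in $x-n$, $y-n$ contributes in proportion to $\epsilon^{k+2M}$.

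If the $n_j$ are distinct, then $\Pi$ is the identity near $n$, and the leading part is $\Psi'(n)\Psi(n)/\prod_j(y_j-n_j)^2$. It contributes $\Psi'(n)\Psi(n)$, because $\int dy\wedge\alpha[y^{-2}]=2\pi i$.

If some $n_j$ coincide, take the lowest homogeneous part of $\Theta$ at $x=y=n$, and then its lowest term in $z=x-y$. By (\ref{diag}) this term has no pole on the diagonals, so it is a polynomial divided by $\prod_j(y_j-n_j)$. Its degree can be as low as $-M$ only if the polynomial is a nonzero constant. That constant would be $\Psi(n)$, which vanishes. So $\Theta'\Theta$ starts in degree greater than $-2M$, and these points do not contribute in the limit. This proves (\ref{bilinear}).

\medskip
{\bf Orthogonality:} If $G=g'$, then $\alpha[G]$ is the differential of the smooth function $g-\sum_a\varrho\,g_a$. By (\ref{stokes}) we may therefore integrate by parts in each $y_j$ inside $Z$. The transposes of $\CL_j$ and $\CK_j$ are $\CL_j$ and $-\CK_j$.

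For the $I_k$ we write $\chi'I_k\chi-(-1)^k(I_k\chi')\chi=\sum_j\partial_{x_j}J_j$. Given an ordering of the indices, a term of (\ref{Ik}) with $j\in S$ contributes to $J_j$ its coefficient times
\[
\Big(\prod_{l\in S,\ l\prec j}(-\partial_{x_l})\chi'\Big)\Big(\prod_{l\in S,\ l\succ j}\partial_{x_l}\chi\Big)\;.
\]
We average over all orderings. To apply (\ref{stokes}) we must show that $J_1+J_2,J_3,\ldots,J_M$ have no $1/r$ term at $r=x_1-x_2=0$. These expressions commute with $r\to-r$. A $1/r$ term can thus only come from the odd part $O(1/r)$ of one function and the even part $O(r^2)$ of the other. The power of $r$ must then be lowered by two, either by $\partial_{x_1}\partial_{x_2}$ or by $2\wp(x_1-x_2)$. These occur in pairs with identical remaining factors. Acting on $1/r$ and $r^2$, the first gives $-2/r$, however the derivatives are distributed, and the second gives $2/r$. They cancel, so the transpose of $I_k$ is $(-1)^kI_k$.

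The map $\Theta\mapsto\overline{\Theta(\bar x,\bar y)}$ preserves $\CB$, commutes with $I_k,\CL_j,\CK_j$ and sends $\Psi$ to $\bar\Psi$. Hence $\CA$ is closed under Hermitian conjugation. It contains $H$ by (\ref{HonB}), which gives (\ref{energy}). Since $\wp_1$ and $\wp_1'$ generate the coordinate ring of the punctured curve $\mathbb C/\Lambda_1$, a joint eigenvector has a definite multiset $\{p_j\}$. If the $p_j$ are distinct, symmetric functions provide local coordinates for them. An eigenvector then contains no derivatives in $p$, and it is of the form (\ref{BV}).

Finally, $(x,y)\to(-x,-y)$ turns each generator into its transpose. Since $(\bar\Psi,\Psi)\neq0$, the vector $\bar\Psi(-n)$ has the same eigenvalues as $\Psi(n)$, so $\{\bar p_j\}=\{p_j\}$. This proves (B). For a regular vector the eigenspace is one-dimensional, which justifies the choice of phase in (C).

\medskip
{\bf The Gaudin determinant:} For a regular vector, $\Psi(-n)$ is the residue of $\Theta'=\sum_w\chi(-x_w)\prod_j\psi_{-p_j}(y_{w(j)})$. In $Z(\Theta'\Theta)$ the terms with two different permutations vanish, by transposing a suitable $\CL_j$ or $\CK_j$. The other $M!$ terms are equal, and have
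\[
F=\chi(-x)\chi(x)\;,\qquad G_j=\psi_{-p_j}\psi_{p_j}=\wp_1(y)-\wp_1(\hat p_j)\;.
\]
By (\ref{stokes}) only the periods of $\alpha[G_j]$ matter. By Legendre's relation they are $2\pi\lambda'(p_j)$ along $\omega$ and $2\pi L(\lambda'(p_j)-i)/\omega$ along $L$. In terms of the constant forms $\fa_j=-\frac{2\pi i}{\omega L}\,d\,{\rm Re}\,x_j$ and $\fb_j=\frac{2\pi}\omega dx_j$ we get
\begin{equation}
\label{normZ}
\|\Psi\|^2=\lim_{\epsilon\to0}Z(F,\alpha)\;,\qquad \alpha=\bigwedge_j\big(L\,\fa_j+\lambda'(p_j)\,\fb_j\big)\;.
\end{equation}
Moreover $Z(F,\bigwedge_j\fa_j)=\langle F\rangle$. To see this, replace the $\fa_j$ by cohomologous forms concentrated near distinct values of ${\rm Re}\,x_j$, where $\Pi$ is the identity.

Now vary $E$ to $E+s$ in the second factor of $F$, and call the result $F_s$. It has the multipliers of $e^\ell$, where $\ell=\sum_j(\delta\lambda_j\,x_j+i\,\delta\phi_j\,{\rm Re}\,x_j/L)$ and $\delta$ denotes the increment. Equation (\ref{stokes}) gives $Z(F_s,d(e^{-\ell}\beta))=0$ for every constant $(M-1)$-form $\beta$. At first order in $s_k$,
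\begin{equation}
Z(F,\vartheta_k\wedge\beta)=0\;,\qquad \vartheta_k=\sum_j\Big(\frac{\partial\lambda_j}{\partial E_k}\,\fb_j-\frac{\partial\phi_j}{\partial E_k}\,\fa_j\Big)\;.
\end{equation}
If the $\vartheta_k$ are independent, a linear functional on constant $M$-forms with this property is proportional to the wedge product with $\vartheta_1\wedge\ldots\wedge\vartheta_M$. Comparing its values on $\alpha$ and on $\bigwedge_j\fa_j$, we find
\begin{equation}
\label{ratio}
Z(F,\alpha)\,\det\frac{\partial\lambda}{\partial E}=\langle F\rangle\,\det\CG\;.
\end{equation}
If they are dependent, both determinants vanish. This proves (\ref{gaudin}). Note that (\ref{ratio}) holds for all nearby $E$, with the numbers $\lambda'(p_j)$ kept fixed, since its derivation does not use the Bethe equations.

\medskip
{\bf The normalization:} It remains to compute $\langle F\rangle$, which is a norm of the Calogero-Moser wave function. (For Hessian formulas for such norms in the trigonometric case, see \cite{JV}.) We use a Wronskian in $M$ variables, obtained by the usual descent procedure.

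Consider forms in $x$ which are bidifferential expressions in two functions $f,g$, with coefficients polynomial in the $\wp(x_i-x_j)$ and their derivatives. A closed form of this kind of degree less than $M$ is exact. This follows by induction on the order, since on symbols $d$ is the Koszul differential of $M$ independent linear forms. Introduce anticommuting parameters $\varepsilon_k$ and set
\[
{\cal D}\Omega(f,g)=\sum_k\varepsilon_k\big[\Omega(f,I_kg)-(-1)^k\Omega(I_kf,g)\big]\;.
\]
Then ${\cal D}^2=d{\cal D}+{\cal D}d=0$, and ${\cal D}(fg\,dx)$ is exact. We can therefore solve $d\Omega={\cal D}\Omega$ order by order in $\varepsilon$, with $\Omega$ of total degree $M$,
\[
\Omega=fg\,dx+\ldots+(-1)^M\,W(f,g)\,\varepsilon_1\cdots\varepsilon_M\;.
\]
By averaging we take $\Omega$ antisymmetric under permutations of the variables. Giving weights $1$ and $2$ to $\partial$ and $\wp$, we can take $W$ homogeneous of weight $\sum_k(k-1)=N$.

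For $f=\chi(-x;E)$ and $g=\chi(x;E+s)$, the operator ${\cal D}$ is multiplication by $\sum_ks_k\varepsilon_k$. In particular $W$ is constant at $s=0$. Multiply $d\Omega={\cal D}\Omega$ by $e^{-\delta\lambda\cdot x}$ and average over the periods $\omega$. At first order in $s$ we find that $\langle\Omega\rangle$ is annihilated by the $M$ independent forms $\sum_j(\partial\lambda_j/\partial E_k)dx_j-\varepsilon_k$. It is thus proportional to their product, and
\begin{equation}
\label{FW}
\langle F\rangle=W\big(\chi(-x),\chi(x)\big)\,\det\frac{\partial\lambda}{\partial E}\;.
\end{equation}

For $w\ne w'$, the constant $W(\chi(-x_w),\chi(x_{w'}))$ has nontrivial multipliers, so it vanishes. We may then replace $\chi(-x)$ by its antisymmetric part, which starts with $(-1)^Nc_-/\Delta$, and $\chi(x)$ by $\sum_w\chi(x_w)$, which starts with $c_+\Delta^2$. Letting $x\to0$ and using the weight of $W$, we obtain
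\begin{equation}
\label{Wc}
W\big(\chi(-x),\chi(x)\big)=(-1)^Nc_+c_-\,W_0(\Delta^{-1},\Delta^2)\;,
\end{equation}
where $W_0$ is $W$ with $\wp(x)$ replaced by $1/x^2$.

To find the last factor, we apply the same argument to the rational Baker-Akhiezer function, normalized as $\chi\sim e^{\lambda\cdot x}$ at large $x$. The Macdonald-Mehta evaluations in \cite[Secs.~2.1, 4.1]{FHV} give for it
\[
c_-=\frac{(-1)^N\prod_jj!}{\Delta(\lambda)}\;,\qquad c_+=\frac{\Delta(\lambda)^2}{\prod_j(2j-1)!}\;.
\]
Its Wronskian can be computed at large $x$, where the operators are free. There (\ref{FW}) gives the value $\det(\partial E/\partial\lambda)=\Delta(\lambda)$. Hence $W_0(\Delta^{-1},\Delta^2)=\prod_j(2j-1)!/j!$.

Finally, $\det(\partial\lambda/\partial E)$ is not identically zero. Otherwise uncountably many values of $E$ would share the same $\lambda_j$. They would give independent eigenfunctions of $I_1^2-2I_2$ on the compact averaging torus, with a fixed twist. This is impossible, since that operator has compact resolvent there. We can therefore insert (\ref{FW}) in (\ref{ratio}), cancel the determinant, and extend the result to all $E$ by continuity. Together with (\ref{normZ}) and (\ref{Wc}) this gives (\ref{norm}), and (C) is proved.

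\medskip
{\bf Two magnons:} As an example and a check, take $M=2$ and
\[
\chi=e^{E_1(x_1+x_2)/2}f_t(x_1-x_2)\;,\qquad f_t(z)=\frac{\sigma(z+t)}{\sigma(z)\sigma(t)}\,e^{-\zeta(t)z}\;.
\]
Then $E_2=E_1^2/4-\wp(t)$, $\lambda_{1,2}=E_1/2\mp(\zeta(t)-t\eta(\omega)/\omega)$ and $\phi_{1,2}=\pm2\pi t/\omega$, while $c_-=1$ and $c_+=-\wp'(t)/3$. Using $\omega C_0=2\zeta_1(\omega/2)-L\eta(\omega)$, formula (\ref{norm}) becomes
\begin{equation}
\label{two}
\|\Psi\|^2=L\Big[L\,\wp(t)-C_0-\tfrac12\wp_1(\hat p_1)-\tfrac12\wp_1(\hat p_2)\Big]\;.
\end{equation}
On the other hand, (\ref{BV}) gives directly
\[
\|\Psi\|^2=L\sum_{z=1}^{L-1}\Big[\wp(t)-\wp(z)+e^{(ip_1-\lambda_1-ip_2+\lambda_2)z}f_t(z)^2\Big]\;.
\]
Apply the residue theorem to $f_t^2$ times the quasiperiodic primitive of $\psi_{p_1}\psi_{-p_2}$. The last terms then sum to $\wp(t)-\frac12\wp_1(\hat p_1)-\frac12\wp_1(\hat p_2)$, in agreement with (\ref{two}).

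When $L\to\infty$ at fixed $t$, we have $\lambda_1-\lambda_2\to-2\kappa\coth\kappa t$, so that $e^{i\phi_1}\to(u_1-u_2-i)/(u_1-u_2+i)$. Equations (\ref{BAE}) and the determinant in (\ref{gaudin}) reduce to those of the long chain considered in \cite{S1}.

\medskip
{\bf Consequences and remaining questions:} The Gaudin form of the norm survives the wrapping interactions. The sum of two-body phases is replaced by the phase $\phi_j$ of the Calogero-Moser Bloch function. By (A) and (B), a spectral sum over the Bethe vectors and their $su(2)$ descendants misses no state, at any value of $\kappa$.

Vectors with coinciding multipliers are covered by (A), (B) and (\ref{bilinear}), but we have not counted them or reduced their norms to a determinant. We have also not obtained a finite-size analogue of the Slavnov determinant with one off-shell state, which enters the three-point functions of \cite{S1}. The proofs rely on the elliptic form of the interaction and do not cover the BDS chain.

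\end{document}
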